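\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cen}{Cen}
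\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\td}{trdeg}

\begin{document}

\title[Rigidity of Lie groups]{A criterion for automatic continuity of abstract homomorphisms onto perfect and algebraic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a second countable Lie group with perfect Lie algebra. We show that $G$ is rigid in the sense of Braun, Hofmann and Kramer if and only if the commutant of its adjoint representation is a product of copies of $\RR$. This is also equivalent to the uniqueness of the Polish group topology on $G$, and to the continuity of all automorphisms of $G$. We classify in a similar way the rigid connected Lie groups whose adjoint Lie algebra is algebraic, and we show that the criterion fails without algebraicity.
\end{abstract}

\maketitle

\section*{Introduction}

When is the topology of a Lie group forced by its multiplication? We study this question in the framework of Braun, Hofmann and Kramer \cite{BHK}. Let $\cK$ be a class of Hausdorff spaces containing the finite products and the closed subspaces of its members. A subset of a member is \emph{$\cK$-analytic} if it is a continuous image of a member. The class is \emph{almost Polish} if its members are Lindel\"of, its nonempty members are not meager in themselves, and its analytic sets are \emph{almost open}, that is, differ from open sets by meager sets. The Polish spaces form such a class, and so do the locally compact $\sigma$-compact spaces. A topological group $G\in\cK$ is \emph{rigid within $\cK$} if it has the following property.

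\smallskip\noindent\textbf{Rigidity.}
{\em Every abstract homomorphism from a topological group $K\in\cK$ onto $G$ whose kernel is $\cK$-analytic is continuous and open.}

\smallskip
Theorem~A of \cite{BHK} establishes rigidity for a Lie group $G$ when $\fg=\Lie(G)$ is a sum of absolutely simple ideals and $G^\circ$ has finite center. The case of an infinite center is left open there. In the presence of a radical the problem is delicate: the group $\RR^3\rtimes\mathrm O(3)$ is rigid, but $\RR^3\rtimes\mathrm{SO}(3)$ is not \cite[1.5 and 5.6]{BHK}. We shall see that the answer is governed by the finite dimensional algebra
\[
A(G)=\{a\in\End_\RR(\fg)\mid a\Ad(g)=\Ad(g)a\text{ for all }g\in G\}.
\]
For connected $G$ this is the centroid of $\fg$. We call a real algebra \emph{split} if it is isomorphic to a product $\RR\times\dots\times\RR$.

\smallskip\noindent\textbf{Theorem A.}
{\em For a second countable Lie group $G$ with perfect Lie algebra, the following are equivalent.
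\begin{enumerate}[\rm(1)]
\item $G$ is rigid within every almost Polish class to which it belongs.
\item The Lie topology is the only Polish group topology on $G$.
\item The Lie topology is the only locally compact $\sigma$-compact group topology on $G$.
\item Every abstract automorphism of $G$ is continuous.
\item The algebra $A(G)$ is split.
\end{enumerate}}

\smallskip
The proof is completed in Theorem~\ref{Main}. Second countability is no restriction, since it holds for every Lindel\"of Lie group. If $\fg$ is a sum of absolutely simple ideals, then (5) holds by Schur's Lemma. Thus Theorem~A contains \cite[Theorem~A]{BHK} and settles the case of infinite centers, including $\widetilde{\mathrm{SL}_2\RR}$. Most of the work, however, goes into the radical, which may be nonabelian and may meet the center.

For semisimple groups the subject begins with Cartan, van der Waerden \cite{vdW} and Freudenthal; see \cite{Kramer} for the history and for locally compact topologies. Several families of semidirect products with a vector group are treated in \cite{KM}, \cite{AK} and \cite[Section~5]{BHK}. Tits \cite{Tits} outlined a description of abstract homomorphisms from connected perfect Lie groups to Lie groups by means of finite dimensional real algebras, and he discovered the automorphisms that come from derivations of $\RR$. For connected groups, the equivalence of (4) and (5) should be viewed as an outgrowth of his work. Later results of this kind for Chevalley groups are in \cite{Rap}. Such descriptions require a Lie group or an algebraic group on both sides, whereas in (1) the group $K$ is almost arbitrary.

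The method extends beyond perfect Lie algebras. A linear Lie algebra is \emph{algebraic} if it is the Lie algebra of a linear algebraic group. The algebra $\ad(\fg)$ is algebraic if $\fg$ is perfect, and also if $G$ is locally isomorphic to a real algebraic group.

\smallskip\noindent\textbf{Theorem B.}
{\em Let $G$ be a Lie group such that $\ad(\fg)$ is algebraic.
\begin{enumerate}[\rm(a)]
\item If $G/G^\circ$ is finite and $\fg$ is centerless, then {\rm(1)--(5)} are equivalent.
\item If $G$ is connected, then {\rm(1)--(4)} are equivalent. They hold if and only if $A(G)$ is split and $\fg$ is perfect or centerless.
\end{enumerate}}

\smallskip
See Theorem~\ref{Main} and Corollary~\ref{Connected}; applications are listed in \ref{Applications}. Nontrivial connected nilpotent groups are never rigid, and we refer to \cite{Tatsuno} for the partial continuity that may survive there.

We do not classify the remaining Lie groups. The next result, proved in Theorem~\ref{Exotic}, shows that they require a different criterion.

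\smallskip\noindent\textbf{Theorem C.}
{\em There is a simply connected solvable Lie group $G$ with centerless Lie algebra and with $A(G)=\RR$ which has a discontinuous automorphism.}

\section*{The strategy}

If $A(G)$ is not split, then it contains a nilpotent element or a factor $\CC$. In Section~\ref{ExampleSection} we turn either one into a discontinuous automorphism.

For the converse we follow \cite{BHK} in looking for small identity neighborhoods which are described in group-theoretic terms. We use sets that are definable by equations, existential quantifiers and countable unions. Their preimages in $K$ are almost open, so Pettis' Theorem applies to them.

In Section~\ref{ScalarSection} we encode a large ideal $\fm$ of the radical in $G$, together with its ring of $G$-endomorphisms. The idea of recovering a ring of scalars from a group goes back to Mal'cev and was developed by Myasnikov \cite{Mya}; see \cite{GMO} for a version with equations. The real scalars themselves need not be definable. We therefore consider the smallest Zariski closed definable set $C$ containing them, and show that it is an algebra which preserves the images of the Lie algebras of definable algebraic groups.

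A Levi subgroup need not be definable either. In Section~\ref{HullSection} we form the definable hulls of certain $1$-parameter groups attached to highest roots. Tangent vectors of these hulls turn out to give equivariant linear maps from the Levi subalgebra to $\fg$. In Section~\ref{NeighborhoodSection} we glue these maps and the elements of $C$ to elements of $A(G)$. If $A(G)$ is split, there is no room for them, and so the real scalars and the Levi subgroup are definable after all. Squares then give intervals, and intervals give neighborhoods in the adjoint group. The center is dealt with in Section~\ref{RigiditySection}.

\section{Examples and counterexamples}\label{ExampleSection}

All Lie groups are real and second countable. We call a Lie group $G$ with Lie algebra $\fg$ \emph{admissible} if one of the following holds.
\begin{enumerate}[\rm(I)]
\item $\fg$ is perfect.
\item $G/G^\circ$ is finite, $\fg$ is centerless, and $\ad(\fg)$ is algebraic.
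\end{enumerate}
Every $a\in A(G)$ satisfies $a[X,Y]=[aX,Y]=[X,aY]$. Hence $ab-ba$ kills $[\fg,\fg]$ and has central image, for all $a,b\in A(G)$. So $A(G)$ is commutative if $G$ is admissible.

Derivations that respect given functions are familiar in model theory, see \cite{KirbyExp} for the exponential function. We need the following version.

\begin{Lem}\label{Derivation}
Let $\mathcal F$ be a countable set of smooth real functions, each defined on an open subset of some $\RR^m$. Then the field $\RR$ has a derivation $d\neq0$ such that $d(f(x))=\sum_i\partial_if(x)\,d(x_i)$ for all $f\in\mathcal F$ and all $x$ in the domain of $f$.
\end{Lem}
\begin{proof}
We may assume that $\mathcal F$ contains addition and multiplication. Let $V$ be the real vector space with basis $\{[x]\mid x\in\RR\}$, and let $V_0$ be spanned by the relators $[f(x)]-\sum_i\partial_if(x)[x_i]$. It suffices to show that $V_0\neq V$, since a nonzero linear form on $V/V_0$ then yields $d$.

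Suppose that $[\xi]\in V_0$. Write $[\xi]$ as a combination of linearly independent relators, and list the distinct real numbers that occur as $p=(p_1,\dots,p_n)$, with $p_1=\xi$. These relators are the differentials at $p$ of functions of the form $F_k(y)=y_{i_0}-f(y_{i_1},\dots,y_{i_m})$ which vanish at $p$. The points where the $F_k$ vanish and have independent differentials form a manifold $M\subseteq\RR^n$, and $\xi$ is a critical value of $y_1|_M$. Only countably many manifolds arise in this way. By Sard's Theorem, the numbers $\xi$ with $[\xi]\in V_0$ form a null set.
\end{proof}

The next result extends Tits' example over the dual numbers \cite{Tits}.

\begin{Prop}\label{Nilpotent}
Let $G$ be any Lie group. If $A(G)$ contains a nonzero nilpotent element, then $G$ has a discontinuous automorphism.
\end{Prop}
\begin{proof}
Choose $a\in A(G)$ with $a^2=0$ and $X\in\fg$ with $aX\neq0$. Then $\fv=a\fg$ is a $G$-invariant abelian ideal. Fix a countable atlas of $G$. We apply Lemma~\ref{Derivation} to the components of the transition maps, and of the coordinate expressions of the multiplication, of $\exp:\fv\to G$ and of $t\mapsto\exp(tX)$.

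By the chain rule, the tangent vector $\nu(g)=\sum_id(x_i(g))\,\partial/\partial x_i\in T_gG$ does not depend on the chart $(x_i)$. Put $\ell(g)=\nu(g)g^{-1}\in\fg$. The chain rule gives also
\[
\ell(gh)=\ell(g)+\Ad(g)\ell(h),\quad \ell(\exp\fv)\subseteq\fv,\quad \ell(\exp tX)=d(t)X.
\]
By the first formula, $\alpha(g)=\exp(a\ell(g))g$ is an endomorphism of $G$. By the first two, $a\ell(\exp(v)g)=a\ell(g)$ for $v\in\fv$. Hence replacing $a$ by $-a$ gives an inverse of $\alpha$. Now $\alpha$ fixes $\exp(tX)$ for rational $t$, and it moves $\exp(tX)$ when $d(t)$ is small and nonzero. So $\alpha$ is discontinuous.
\end{proof}

For complex factors we need field automorphisms that lift to the universal cover of $\CC^*$.

\begin{Thm}[Zilber, Bays--Zilber]\label{Covers}
For every countable subfield $k\subseteq\CC$ there are a field automorphism $\sigma\neq\mathrm{id}$ of $\CC$ and an automorphism $\tau$ of $(\CC,+)$ such that $\exp\circ\tau=\sigma\circ\exp$, and such that $\tau$ fixes $\exp^{-1}(k^*)$ pointwise.
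\end{Thm}

Indeed, the cover $\exp:\CC\to\CC^*$ belongs to a quasiminimal excellent class \cite{BZ}. In a member of such a class, closures of countable sets are countable, and every permutation of a basis over a closed subset extends to an automorphism fixing that subset pointwise \cite[Theorem~3.3]{KirbyQM}. We need $\tau$ only in case (II), so Theorem~A does not depend on this result.

\begin{Prop}\label{Complex}
If $G$ is admissible and $\CC$ is a direct factor of $A(G)$, then $G$ has a discontinuous automorphism.
\end{Prop}
\begin{proof}
We have $\fg=\fg_1\oplus\fg_2$ with $G$-invariant ideals, where $\fg_1\neq0$ is a complex Lie algebra on which $G$ acts $\CC$-linearly. Let $G_i$ be the simply connected group of $\fg_i$. There is a complex algebraic group $H=U\rtimes(S\times(\CC^*)^r)$ with Lie algebra $\fg_1$, where $U$ is unipotent and $S$ is semisimple and simply connected. In case (I) this holds with $r=0$, because the radical is nilpotent. In case (II), $\fg_1\cong\ad(\fg_1)$ is algebraic, being a direct factor of $\fg\otimes\CC$, and we take a finite cover of its adjoint group. Thus $G_1=U\rtimes(S\times\CC^r)$.

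Let $F\subseteq G$ be a countable dense subgroup. Then $G$ is the quotient of $(G_1\times G_2)\rtimes F$ by a countable subgroup $\Delta$. Let $\Sigma\subseteq G_1$ be a countable dense set containing the $G_1$-components of the elements of $\Delta$. Choose a countable field $k\subseteq\CC$ over which the following are defined: $H$ with its decomposition, the images in $H$ of the points of $\Sigma$, and the maps $\Ad(f)|_{\fg_1}$ for $f\in F$. Take $\sigma,\tau$ as in Theorem~\ref{Covers}; if $r=0$, any $\sigma\neq\mathrm{id}$ fixing $k$ will do. Then $\beta(u,s,z)=(\sigma u,\sigma s,\tau z)$ is an automorphism of $G_1$ which fixes $\Sigma$ pointwise, and $\Ad(\beta g)=\sigma(\Ad g)$.

For $f\in F$, the automorphisms $\beta f$ and $f\beta$ of $G_1$ agree modulo the center. They differ therefore by a homomorphism $G_1\to\Cen(G_1)$. Every such homomorphism is trivial: in case (I) the group $G_1$ is perfect, and in case (II) it is generated by divisible subgroups while its center is finitely generated. So $\beta$ commutes with $F$.

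Extend $\beta$ by the identity on $G_2$ and $F$. The extension fixes $\Delta$ pointwise and descends to an automorphism $\alpha$ of $G$ which fixes a dense subset. Some matrix entry of $\Ad(H)$ is nonconstant, and hence takes all but finitely many complex values. Since $\sigma$ moves infinitely many numbers, $\alpha\neq\mathrm{id}$. Thus $\alpha$ is discontinuous.
\end{proof}

The third obstruction is the well-known one given by central automorphisms, compare \cite{KM} and \cite{Tatsuno}.

\begin{Lem}\label{Central}
If $G$ is connected and $\fg$ is neither perfect nor centerless, then $G$ has a discontinuous automorphism.
\end{Lem}
\begin{proof}
Choose a continuous epimorphism $\lambda:\widetilde G\to\RR$ and a central element $Z\neq0$ of $\fg$ with $\lambda(\exp Z)\in\QQ$. Let $\beta:\RR\to\QQ$ be a nonzero $\QQ$-linear map which kills the countable group $\QQ+\lambda(\pi_1G)$. Then $\beta\lambda$ descends to an epimorphism $\chi:G\to\QQ$ whose kernel is dense and contains $\exp(\QQ Z)$. The map $g\mapsto g\exp(\chi(g)Z)$ is a nontrivial automorphism that fixes this kernel pointwise.
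\end{proof}

Theorem~C rests on a derivation which differentiates the exponential function incorrectly. We use Ax's Theorem \cite[Theorem~3]{Ax}. Let $\Delta$ be a set of derivations of a field $F$ of characteristic $0$, with field of common constants $F_0$. Let $x_1,\dots,x_n\in F$ be $\QQ$-linearly independent modulo $F_0$, and let $y_i\in F^*$ satisfy $Dy_i=y_iDx_i$ for all $D\in\Delta$. The theorem says that
\[
\td(F_0(x,y)/F_0)\geq n+\operatorname{rank}(Dx_i)_{D,i}.
\]

\begin{Lem}\label{Twisted}
There is a derivation $d\neq0$ of $\RR$ with $d(e^x)=2e^xd(x)$ for all $x\in\RR$.
\end{Lem}
\begin{proof}
Lemma~\ref{Derivation} gives a derivation $d_0\neq0$ with $d_0(e^x)=e^xd_0(x)$. Let $k_0$ be its field of constants, choose $\xi\notin k_0$ and put $k=k_0(\xi)$. By Ax's Theorem,
\[
\td(k(x_1,\dots,x_m,e^{x_1},\dots,e^{x_m})/k)\geq m\leqno(*)
\]
whenever $x_1,\dots,x_m$ are $\QQ$-linearly independent modulo $k_0$.

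Consider the K\"ahler differentials $\omega(x)=e^{-x}\mathrm d(e^x)-2\,\mathrm dx\in\Omega_{\RR/k_0}$. The map $\omega$ is $\QQ$-linear and vanishes on $k_0$. It suffices to show that the nonzero element $\mathrm d\xi$ is not in the real span of its image. Otherwise there are $x_1,\dots,x_n$, independent modulo $k_0$, such that the $\omega(x_i)$ become linearly dependent in $\Omega_{\RR/k}$. They are then dependent in $\Omega_{F/k}$, where $y_i=e^{x_i}$ and $F=k(x,y)$. So the $F$-vector space $\Delta$ of $k$-derivations $D$ of $F$ with $Dy_i=2y_iDx_i$ for all $i$ satisfies
\[
\dim\Delta>\td(F/k)-n.
\]
Let $F_0$ be the field of constants of $\Delta$. After changing the basis of $\sum\ZZ x_i$, we may assume that $x_1,\dots,x_m\in F_0$ and that the remaining $x_i$ are independent modulo $F_0$. Then $y_1,\dots,y_m\in F_0$, and $\td(F_0/k)\geq m$ by $(*)$. An element $D\in\Delta$ is determined by the $Dx_i$ with $i>m$. Hence Ax's Theorem, applied to the pairs $(2x_i,y_i)$ with $i>m$, gives $\td(F/F_0)\geq n-m+\dim\Delta$. Adding the two estimates, we get a contradiction.
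\end{proof}

The following is Theorem~C.

\begin{Thm}\label{Exotic}
There is a simply connected solvable Lie group $G$ of dimension $14$ which has a discontinuous automorphism, although $\fg$ is centerless and $A(G)=\RR$.
\end{Thm}
\begin{proof}
Let $B=\RR[\delta]$ with $\delta^2=0$, and define a homomorphism $\eta:(B,+)\to B^*$ by $\eta(x+y\delta)=e^x(1+2y\delta)$. Let $L$ be the group of matrices
\[
s\begin{pmatrix}1&t&u\\0&1&v\\0&0&\eta(t)\end{pmatrix},\qquad s\in\RR_{>0}+\RR\delta,\quad t,u,v\in B,
\]
and put $G=B^3\rtimes L$. With $d$ as in Lemma~\ref{Twisted}, the map $x+y\delta\mapsto x+(y+d(x))\delta$ is a discontinuous ring automorphism of $B$ that commutes with $\eta$. Applied to all entries, it gives a discontinuous automorphism of $G$.

In terms of matrix units,
\[
\Lie(L)=B\cdot1\oplus Be_{13}\oplus Be_{23}\oplus\RR X\oplus\RR\,\delta(e_{12}+2e_{33}),\quad X=e_{12}+e_{33}.
\]
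The eigenspaces of $\ad(1)$ in $\fg$ are $B^3$ and $\Lie(L)$, and $\Lie(L)$ acts faithfully on $B^3$. So $\fg$ is centerless, and every $a\in A(G)$ preserves both spaces. On $B^3$ the map $a$ is $B$-linear and commutes with $e_{13}$, $e_{23}$ and $X^2=e_{33}$. It is therefore multiplication by some $b\in B$. From $[aY,w]=a[Y,w]$ we get $aY=bY$ for $Y\in\Lie(L)$. Finally, $bX\in\Lie(L)$ forces $b\in\RR$.
\end{proof}

\section{Background on definable sets and algebraic groups}

\subsection{Definable sets}
Let $G$ be a group. A subset of $G^n$ is \emph{Diophantine} if it is a coordinate projection of the solution set of finitely many equations $w(x_1,\dots,x_m)=1$, where the words $w$ may contain constants from $G$. In this article, \emph{definable} means a countable union of Diophantine sets. Complements and countable intersections are not allowed.

\begin{Lem}\label{Preimage}
Let $\cK$ be almost Polish, let $K\in\cK$ be a topological group, and let $\phi:K\to G$ be an abstract epimorphism with $\cK$-analytic kernel $N$. If $D\subseteq G$ is definable, then $\phi^{-1}(D)$ is almost open.
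\end{Lem}
\begin{proof}
Lift the constants of a word $w$ to $K$, obtaining a word $\tilde w$. The preimage in $K^m$ of the set $\{w=1\}$ is $\tilde w^{-1}(N)$. Analytic sets are stable under continuous preimages and finite intersections \cite[Lemma~2.5]{BHK}, and clearly under projections. As $\phi$ is onto, taking preimages commutes with projections. So preimages of Diophantine sets are analytic. Countable unions of almost open sets are almost open.
\end{proof}

\subsection{Coded sets}
A \emph{coded set} is a set $X$ together with countably many maps $p_i:D_i\to X$ whose images cover $X$, such that the sets $D_i\subseteq G^{n_i}$ and $\{(u,v)\mid p_i(u)=p_j(v)\}$ are definable. A subset of $X$ is \emph{definable} if its preimages under the $p_i$ are. Finite products of coded sets are coded, and a map is \emph{definable} if its graph is.

The following rule is immediate from the definitions and will be used constantly. \emph{A relation is definable if it is built from equality and definable relations by substitution of constants, finite conjunctions, countable disjunctions and existential quantifiers.} In particular, countable sets are definable, and so is the subgroup generated by a definable set.

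\subsection{Semialgebraic sets}\label{Semialgebraic}
We use the Zariski topology on sets of real points, and the following standard facts \cite[Chapter~2]{BCR}. Semialgebraic sets have finitely many components. Their images under polynomial maps are semialgebraic, of no larger dimension. A semialgebraic set $D$ has the same dimension as its Zariski closure $Y$. Moreover, the interior of $D$ in $Y$, for the usual topology, is Zariski dense in $Y$, since it has full dimension in each irreducible component. In particular, a semialgebraic linear group is open and of finite index in its Zariski closure.

\smallskip
\emph{From here to the end of Section~\ref{NeighborhoodSection}, $G$ is an admissible Lie group.} If both (I) and (II) hold, we regard $G$ as being in case (I). Put
\[
\Gamma=\Ad(G^\circ)\subseteq\GL(\fg).
\]
Perfect linear Lie algebras are algebraic \cite[7.9]{Borel}. So in both cases $\Gamma$ is the identity component of a real algebraic group, and hence is semialgebraic. We give $\Gamma^n$ the induced Zariski topology.

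\begin{Lem}
The group $G^\circ$ is definable, and $\Ad:G^\circ\to\Gamma$ makes $\Gamma$ a coded set. The group operations of $\Gamma$ and the action of $G$ on $\Gamma$ by conjugation are definable.
\end{Lem}
\begin{proof}
In case (II), $G^\circ$ is generated by the $n$th powers, where $n=[G:G^\circ]$. In case (I), let $F\subseteq G^\circ$ be countable and dense. The conjugacy classes of the elements of $F$ generate a definable subgroup of $G^\circ$ which contains $[f,G^\circ]$ for all $f\in F$. The spaces $(\Ad(f)-1)\fg$ span $[\fg,\fg]=\fg$. So this subgroup is open and equals $G^\circ$.

Next, $\Ad(g)=\Ad(h)$ holds if and only if $g^{-1}h$ commutes with $\exp(Y)$ and $\exp(\sqrt2\,Y)$ for all $Y$ in a basis of $\fg$. The remaining claims follow.
\end{proof}

\subsection{The ideal $\fm$}
Let $\fr$ be the radical of $\fg$, and let $\fm$ be the stable term of the series $\fr\supseteq[\fg,\fr]\supseteq[\fg,[\fg,\fr]]\supseteq\cdots$. This is a $G$-invariant nilpotent ideal with $[\fg,\fm]=\fm$. In case (I) we have $\fm=\fr$. We write $\rho$ for the representations of $G$, $\Gamma$ and their Lie algebras on $\fm$, and we put
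\[
E=\End_G(\fm).
\]
By $\ker\rho$ we mean the kernel in $\fg$. If $\fs$ is a Levi subalgebra and $\mathfrak i$ is an ideal of $\fg$, then
\[
\mathfrak i=(\mathfrak i\cap\fs)\oplus(\mathfrak i\cap\fr),\leqno(**)
\]
because the projection of $\mathfrak i$ to $\fs$ is semisimple and has solvable image in $\fg/\mathfrak i$.

\begin{Lem}\label{Structure}
There are a Levi subalgebra $\fs$ and a subalgebra $\fh$, with $\fh=0$ in case {\rm(I)}, such that the following hold.
\begin{enumerate}[\rm(1)]
\item $\fr=\fh+\fm$ and $[\fs,\fh]=0$, and $\fh\cap\fm$ is invariant under $E$.
\item $\rho$ is injective on $\fh$, and $\ad(\fh)$ is the Lie algebra of a Zariski closed definable subgroup $H\subseteq\Gamma$.
\item $G$ is generated by $\exp(\fm)$ and $Q=\{g\in G\mid\Ad(g)\fs=\fs\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
In case (I), claims (1) and (2) are trivial. In case (II), the Levi decomposition of algebraic groups \cite{Mostow} gives $\fg=\fu\rtimes(\fs\oplus\ft)$, where $\fu$ is nilpotent, $\ft$ is abelian, $\fr=\fu+\ft$, and $\fs\oplus\ft$ acts completely reducibly on $\fg$. Let $\fh$ be the centralizer of $\fs\oplus\ft$. Then $\fh=\ft\oplus(\fh\cap\fu)$ is nilpotent. The action of $\fs\oplus\ft$ on $\fr/\fm$ is nilpotent and completely reducible, hence trivial. This gives (1).

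If the ideal $\fh\cap\ker\rho$ of $\fh$ were nonzero, it would contain a nonzero central element of $\fh$. That element would centralize $\fs+\fh+\fm=\fg$, which is impossible. Let $H$ be the centralizer of $\exp\ad(\fs\oplus\ft)$ in $\Gamma$. Since the Zariski topology is noetherian, $H$ is the centralizer of a finite set. This gives (2).

In both cases $G=G^\circ Q$ by the conjugacy of Levi subalgebras, and $\fs+\fh\subseteq\Lie(Q)$. Claim (3) follows.
\end{proof}

We fix $\fs$, $\fh$, $H$ and $Q$, and we identify $\fs$ with its image in $\Lie(\Gamma)=\ad(\fg)$.

\section{Recovering scalars from the radical}\label{ScalarSection}

\begin{Lem}\label{Span}
Let a connected Lie group $L$ act continuously and linearly on a finite dimensional real vector space $W$. An $L$-invariant additive subgroup of $W$ which contains $w$ contains also $Xw$, for all $X\in\Lie(L)$.
\end{Lem}
\begin{proof}
The vectors $gw-w$ generate a path connected subgroup of $W$. By Yamabe's Theorem \cite{Goto} this is a linear subspace. It is thus closed and contains the derivative $Xw$.
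\end{proof}

Fix a basis $e_1,\dots,e_m$ of $\fm$. By Lemma~\ref{Span} and $[\fg,\fm]=\fm$, the images of the countably many maps
\[
G^r\longrightarrow\fm,\qquad(g_1,\dots,g_r)\longmapsto\pm\rho(g_1)e_{i_1}\pm\dots\pm\rho(g_r)e_{i_r}
\]
cover $\fm$.

\begin{Lem}\label{Coding}
These maps make $\fm$ a coded set. Addition, the actions of $G$ and $\Gamma$ on $\fm$, the map $\exp:\fm\to G$, and each of the maps $\rho(X)$ with $X\in\fg$ are definable.
\end{Lem}
\begin{proof}
For each $r$ there are a group word $w$ and an integer $N\geq1$ with
\[
w(\exp y_1,\dots,\exp y_r)=\exp(N(y_1+\dots+y_r))\quad\text{for all }y_i\in\fm.
\]
Indeed, the group of a free nilpotent Lie algebra over $\QQ$ on $y_1,\dots,y_r$ is the Mal'cev completion of the subgroup generated by the $\exp y_i$, so each of its elements has a positive power in that subgroup; see \cite[Chapter~6]{Segal}. For fixed $x_1,\dots,x_r\in\fm$, we conclude that $\exp(\sum_k\rho(g_k)x_k)$ is a word in the $g_k$ and the constants $\exp(x_k/N)$.

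The set $\Lambda=\{x\in\fm\mid\exp x=1\}$ is countable, because $\fm$ is nilpotent. Choose a real number $\lambda\neq0$ with $\Lambda\cap\lambda\Lambda=0$. Then $x=0$ if and only if $\exp(x)=\exp(\lambda x)=1$. So the relation $\sum_k\rho(g_k)x_k=0$ is equivalent to two equations in the $g_k$. This proves all claims but the last. For that one, Lemma~\ref{Span}, applied to $1\in\End_\RR(\fm)$, shows that $\rho(X)$ is a finite sum of maps $\pm\rho(g)$.
\end{proof}

We identify $a\in\End_\RR(\fm)$ with the point $(ae_1,\dots,ae_m)$ of the coded set $\fm^m$.

\begin{Lem}
The set $E$, the evaluation map $E\times\fm\to\fm$ and the ring operations of $E$ are definable.
\end{Lem}
\begin{proof}
An additive $G$-equivariant map $\fm\to\fm$ is $\RR$-linear. Indeed, by Lemma~\ref{Span} its graph contains a linear subspace that projects onto $[\fg,\fm]=\fm$. Hence $E$ consists of the tuples $(y_1,\dots,y_m)$ which satisfy every relation $\sum_k\pm\rho(g_k)y_{i_k}=0$ that holds for $(e_1,\dots,e_m)$. These conditions are definable and $\RR$-linear, so finitely many of them suffice.

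For $a\in E$, we have $ax=y$ if and only if $x=\sum_k\pm\rho(g_k)e_{i_k}$ and $y=\sum_k\pm\rho(g_k)(ae_{i_k})$ for some common choice of signs, indices and elements $g_k$. So evaluation is definable, and composition with it.
\end{proof}

\subsection{The ring $C$}
The Zariski closed definable subsets of $E$ which contain $\RR=\RR\cdot1$ are stable under finite intersections. Hence there is a smallest one, which we denote by $C$.

\begin{Lem}
The set $C$ is a commutative subalgebra of $E$.
\end{Lem}
\begin{proof}
For $b\in E$, the sets $\{c\in E\mid c+b\in C\}$, $\{c\in E\mid cb\in C\}$ and $\{c\in E\mid cb=bc\}$ are Zariski closed and definable. Each of them contains $C$ as soon as it contains $\RR$. The third one always does, so $C$ is central. The first two do so for $b\in\RR$, whence $C+\RR\subseteq C$ and $\RR C\subseteq C$. Therefore they do so for all $b\in C$.
\end{proof}

Let $\Gamma^n$ act on $\fm^n$ componentwise, and let $C$ act diagonally.

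\begin{Prop}\label{Stability}
If $L\subseteq\Gamma^n$ is a Zariski closed definable subgroup, then $c\,\rho(\Lie L)\subseteq\rho(\Lie L)$ for all $c\in C$.
\end{Prop}
\begin{proof}
Let $L'$ be the Zariski closure of $\rho(L)$ in $\GL(\fm^n)$. By \ref{Semialgebraic} it is a finite union of cosets $\rho(L)b$, and $\Lie(L')=\rho(\Lie L)$. As before, we identify a linear map with its values on a basis. Then each of these cosets is an $L$-orbit, so $L'$ is definable.

Connected linear algebraic groups over $\RR$ are unirational \cite[18.2]{Borel}. Hence there is a rational map $f$ from some $\RR^N$ to $L'$ which is a submersion at some point $p$. Using the curves $x\mapsto f(p+xv)f(p)^{-1}$, we see that each $X\in\Lie(L')$ equals $\gamma'(0)$ for a rational curve $\gamma$ in $L'$ with $\gamma(0)=1$.

Write $\gamma(x)=P(x)/q(x)$ and $\gamma(x)^{-1}=P_1(x)/q(x)$, with matrix polynomials $P,P_1$ and with $q\in\RR[x]$, $q(0)\neq0$. The coefficients of $P$ and $P_1$ commute with $C$, because $L'$ does. So $\gamma(c)=q(c)^{-1}P(c)$ is an invertible map whenever $c\in C$ and $q(c)$ is a unit. It depends definably on $c$, since its values on a basis arise by applying elements of $C$ to constant vectors. Consider the set
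\[
Y=\{c\in C\mid q(c)\text{ is not a unit, or else }\gamma(c)\in L'\}.
\]
It is Zariski closed and contains $\RR$. It is also definable, because the nonunits of $C$ form a finite union of finitely generated ideals. Hence $Y=C$. So for every $c\in C$ the curve $t\mapsto\gamma(tc)$ lies in $L'$ for small $t$. Its derivative at $0$ is $cX$.
\end{proof}

\section{Hulls of $1$-parameter groups}\label{HullSection}

Let $J\subseteq\Gamma^n$ be an analytic subgroup, that is, a connected Lie subgroup which need not be closed. Let $\mathcal D(J)$ be the family of all semialgebraic definable subsets of $\Gamma^n$ which contain an identity neighborhood of the Lie group $J$.

\begin{Lem}
There is a unique Zariski closed definable subgroup $\widehat J\supseteq J$ of $\Gamma^n$ which lies in the Zariski closure of every member of $\mathcal D(J)$.
\end{Lem}
\begin{proof}
The family $\mathcal D(J)$ contains $\Gamma^n$ and is stable under finite intersections. So it has a member $D$ whose Zariski closure $Y$ lies in that of every other member. For $h\in J$ near $1$ we have $Dh^{-1}\in\mathcal D(J)$, whence $Yh\subseteq Y$. Thus $YJ=Y$ and $J\subseteq Y$. Similarly, $D^{-1}\in\mathcal D(J)$ gives $Y=Y^{-1}$.

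Let $y$ be an interior point of $D$ in $Y$. Since $yJ\subseteq Y$, we have $y^{-1}D\in\mathcal D(J)$, and therefore $yY\subseteq Y$. Such points are Zariski dense in $Y$ by \ref{Semialgebraic}, so $Y$ is a group. It is a countable union of translates of $D$, and hence is definable. Uniqueness holds because any such group belongs to $\mathcal D(J)$.
\end{proof}

We call $\widehat J$ the \emph{hull} of $J$. If $\mathfrak j=\Lie(J)$, we write $\widehat{\mathfrak j}=\Lie(\widehat J)$. Forming hulls preserves inclusions and commutes with conjugation.

\begin{Cor}\label{HullRules}
\begin{enumerate}[\rm(1)]
\item If an equation $\prod_kg_kx_{i_k}^{\pm1}g_k^{-1}=1$ with $g_k\in\Ad(G)$ holds for all $(x_1,\dots,x_n)\in J$, then $\sum_k\pm g_k\cdot v_{i_k}=0$ for all $(v_1,\dots,v_n)\in\widehat{\mathfrak j}$. In particular, an element that centralizes $\mathfrak j$ centralizes $\widehat{\mathfrak j}$.
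\item If $\mathfrak j$ is the sum of subalgebras $\mathfrak j_1,\dots,\mathfrak j_r$, then $\dim\widehat{\mathfrak j}\leq\sum_i\dim\widehat{\mathfrak j}_i$.
\end{enumerate}
\end{Cor}
\begin{proof}
The solution set in (1) is a Zariski closed member of $\mathcal D(J)$. So the equation holds on $\widehat J$, and we differentiate it at $1$. For (2), note that $\widehat J_1\cdots\widehat J_r\in\mathcal D(J)$.
\end{proof}

\subsection{Highest roots}\label{Roots}
Let $\fs_j$ be the simple ideals of $\fs$, and let $S_j\subseteq\Gamma$ be their analytic subgroups. We choose a nonzero vector $X_j\in\fs_j$ as follows.

If $\fs_j$ is compact, we fix a maximal abelian subalgebra and a system of positive roots, with highest root $\theta$. We put $X_j=i\theta^\vee$, where $\theta^\vee$ is the coroot.

If $\fs_j$ is not compact, we fix a maximal $\RR$-diagonalizable subalgebra $\fa$ and a system of positive restricted roots, with highest root $\theta$. Write $\fs_j=\fn^-\oplus\mathfrak c\oplus\fn^+$, where $\mathfrak c$ is the centralizer of $\fa$. We let $X_j$ be any nonzero vector in the root space $\fs_j^\theta$. This root space is abelian, and it is invariant under the analytic subgroup $P_j\subseteq S_j$ of $\mathfrak c\oplus\fn^+$. To an element $r=\sum_k\pm p_k$ of the group ring $\ZZ[P_j]$ we attach the word $w_r(x)=\prod_kp_kx^{\pm1}p_k^{-1}$. Then
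\[
w_r(\exp tX_j)=\exp(t\,rX_j)\quad\text{for all }t\in\RR.
\]

\begin{Lem}\label{Noncompact}
Suppose that $\fs_j$ is not compact. Then $\ZZ[P_j]X_j=\fs_j^\theta$. For every $v\in\widehat{\RR X_j}$ there is an $\fs_j$-module map $T:\fs_j\to\Lie(\Gamma)$ with $TX_j=v$.
\end{Lem}
\begin{proof}
By Corollary~\ref{HullRules}(1), every $r\in\ZZ[P_j]$ that kills $X_j$ kills $v$. Hence
\[
W_0=\ZZ[P_j](X_j,v)\subseteq\fs_j\oplus\Lie(\Gamma)
\]
projects injectively to $\fs_j$. For the same reason $\exp(\fn^+)$ fixes $v$, and $\exp(Y)v=e^{\theta(Y)}v$ holds for all $Y\in\fa$ with $e^{\theta(Y)}\in\QQ$. By continuity the latter holds for all $Y\in\fa$. It follows that $W_0$ is a real subspace, invariant under $\mathfrak c\oplus\fn^+$, whose vectors have $\fa$-weight $\theta$.

The $\fs_j$-module generated by $W_0$ is $W=U(\fn^-)W_0$, and its weight space for $\theta$ is $W_0$. The kernel of the projection $W\to\fs_j$ therefore does not have the weight $\theta$. An invariant complement of this kernel must then contain $W_0$, and so the kernel is zero. As $\fs_j$ is simple, $W$ projects onto $\fs_j$. Thus $W$ is the graph of the desired map, and $W_0$ projects onto $\fs_j^\theta$.
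\end{proof}

In the compact case there are no unipotent elements, and we count dimensions instead.

\begin{Lem}\label{Compact}
Suppose that $\fs_j$ is compact. For every $v\in\widehat{\RR X_j}$ there is an $\fs_j$-module map $T:\fs_j\to\Lie(\Gamma)$ with $TX_j=v$.
\end{Lem}
\begin{proof}
In this proof, $\ft$ denotes the chosen maximal abelian subalgebra of $\fs_j$. For a positive root $\alpha$, let $\mathfrak k_\alpha\cong\mathfrak{su}(2)$ be the corresponding subalgebra, and put $\ft_\alpha=\RR i\alpha^\vee$ and $m_\alpha=\dim\widehat\ft_\alpha$. All lines in $\mathfrak k_\alpha$ are conjugate, so their hulls have dimension $m_\alpha$. By Corollary~\ref{HullRules}(2),
\[
\dim\widehat{\mathfrak k}_\alpha\leq3m_\alpha.
\]
By Corollary~\ref{HullRules}(1), the subspace $\widehat\ft_\alpha\subseteq\widehat{\mathfrak k}_\alpha$ is centralized by $\ft_\alpha$, and a Weyl element in $\exp(\mathfrak k_\alpha)$ acts on it as $-1$. So it consists of vectors of weight zero and contains no nonzero $\mathfrak k_\alpha$-invariant vector. The zero weight space of an irreducible $\mathfrak{sl}_2\CC$-module has dimension at most $1$. Hence $\widehat{\mathfrak k}_\alpha\otimes\CC$ has at least $m_\alpha$ nontrivial irreducible summands in which the weight zero occurs. Each of them has dimension at least $3$. Therefore $\widehat{\mathfrak k}_\alpha\otimes\CC$ is a sum of exactly $m_\alpha$ adjoint modules. It is centralized by $\ker\alpha\subseteq\ft$, so its $\ft$-weights are $\alpha$, $0$ and $-\alpha$, each with multiplicity $m_\alpha$.

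Now $\fs_j$ is the sum of $\ft$ and of two lines from each $\mathfrak k_\alpha$. Thus
\[
\dim\widehat\fs_j\leq\dim\widehat\ft+\sum_{\alpha>0}2m_\alpha.
\]
In $\widehat\fs_j\otimes\CC$ the weight $0$ has multiplicity at least $\dim\widehat\ft$, and the weights $\pm\alpha$ have multiplicity at least $m_\alpha$. So there are no other weights. In particular, every nonzero vector of weight $\theta$ is a highest weight vector and generates an adjoint module.

Let $e,f$ be root vectors for $\theta,-\theta$ with $[e,f]=\theta^\vee$. Since $v$ has weight zero in $\widehat{\mathfrak k}_\theta\otimes\CC$, we can write $v=[f,u]$ with $u$ of weight $\theta$. There is a complex module map with $e\mapsto iu$. It sends $X_j=-i[f,e]$ to $v$, and we let $T$ be its real part.
\end{proof}

The group $Q$ permutes the ideals $\fs_j$, and hence their indices. For an orbit $O$, put $\fs_O=\bigoplus_{j\in O}\fs_j$, and let $L_O\subseteq\Gamma^O$ be the hull of the $1$-parameter group $t\mapsto(\exp tX_j)_{j\in O}$.

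\begin{Prop}\label{Tangent}
Every element of $\Lie(L_O)$ is of the form $(\ad(TX_j))_{j\in O}$, for some $Q$-equivariant linear map $T:\fs_O\to\fg$.
\end{Prop}
\begin{proof}
Let $(v_j)\in\Lie(L_O)$. The group $L_O$ lies in the product of the hulls of the groups $\exp(\RR X_j)$, so $v_j\in\widehat{\RR X_j}$. In particular, the other simple ideals of $\fs$ centralize $v_j$. By Lemmas~\ref{Noncompact} and~\ref{Compact} there is an $\fs$-module map $T:\fs_O\to\Lie(\Gamma)$ with $TX_j=v_j$ for all $j$.

We show that $T$ commutes with every $g\in Q$. The subalgebras and positive systems chosen in \ref{Roots} are unique up to inner automorphisms. After multiplying $g$ by an element of the analytic subgroup of $\fs$, we may thus assume that $g$ carries the choices for each $j$ to those for $j'=g(j)$. Then $gX_j=rX_{j'}$, where $r=1$ in the compact case, and where $r\in\ZZ[P_{j'}]$ is provided by Lemma~\ref{Noncompact} otherwise. The equation $gx_jg^{-1}=w_r(x_{j'})$ holds on our $1$-parameter group. By Corollary~\ref{HullRules}(1),
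\[
gTX_j=gv_j=rv_{j'}=TrX_{j'}=TgX_j.
\]
So the $\fs$-module maps $g^{-1}Tg$ and $T$ agree on the $X_j$, and hence are equal.

Finally, the kernel of $\ad:\fg\to\Lie(\Gamma)$ is a trivial $\fs$-module. Therefore $T$ lifts uniquely to an $\fs$-module map $\fs_O\to\fg$. By uniqueness the lift is $Q$-equivariant.
\end{proof}

\section{Building up definable neighborhoods}\label{NeighborhoodSection}

We now combine the two preceding sections.

\begin{Prop}\label{Extension}
Every $c\in C$ is the restriction to $\fm$ of an element of $A(G)$.
\end{Prop}
\begin{proof}
Apply Proposition~\ref{Stability} to $(X_j)_{j\in O}\in\Lie(L_O)$, for each orbit $O$. By Proposition~\ref{Tangent} we obtain a $Q$-equivariant map $T:\fs\to\fg$ with $\rho(TX_j)=c\rho(X_j)$ for all $j$. Since $c$ commutes with $\rho(\fs)$ and the $X_j$ generate the module $\fs$, we have $\rho(TX)=c\rho(X)$ for all $X\in\fs$.

Proposition~\ref{Stability}, applied to $H$, gives a unique linear map $T':\fh\to\fh$ with $\rho(T'X)=c\rho(X)$. For $X\in\fm$ we have $\rho(cX)=c\rho(X)$ as well, because $[cX,y]=-[y,cX]=c[X,y]$ for $y\in\fm$. By Lemma~\ref{Structure}, the maps $T'$ and $c$ therefore agree on $\fh\cap\fm$. So $T$, $T'$ and $c$ combine to a linear map $a$ on $\fg=\fs\oplus(\fh+\fm)$, and
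\[
[aX,y]=c[X,y]=a[X,y]\quad\text{for all }X\in\fg,\ y\in\fm.
\]
Thus $a$ commutes with $\ad(\fm)$. In case (I) it commutes also with $Q$, and we are done by Lemma~\ref{Structure}(3).

In case (II), the restrictions of $a$ to $\fs$ and to $\fm$ commute with $\ad(\fs+\fh)$, since $\fs+\fh\subseteq\Lie(Q)$. The same holds for the restriction to $\fh$, because $[\fs,\fh]=0$ and
\[
\rho(T'[X,Y])=c[\rho X,\rho Y]=\rho([X,T'Y])\quad\text{for }X,Y\in\fh.
\]
Hence $a\in A(G^\circ)$. Its average over the finite group $G/G^\circ$ lies in $A(G)$ and still restricts to $c$.
\end{proof}

\emph{In the rest of this section we assume that $A(G)$ is split.}

\begin{Cor}\label{OpenSets}
Every open subset of $\fm^n$ is definable.
\end{Cor}
\begin{proof}
By Proposition~\ref{Extension}, the elements of $C$ are diagonalizable over $\RR$. So $C=\bigoplus_i\RR\epsilon_i$, with orthogonal idempotents $\epsilon_i$. The field $\RR\epsilon_i=C\epsilon_i$ is definable. So is its set of squares, and hence so is every compact interval in it. Choose a basis of $\fm$ consisting of vectors from the spaces $\epsilon_i\fm$. Then all compact coordinate boxes are definable, and every open set is a countable union of these.
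\end{proof}

\begin{Lem}\label{Levi}
Each group $S_j$ is definable. If $\rho(\fs_j)=0$, then the subgroup $\exp(\RR X_j)$ of $\Gamma$ is definable.
\end{Lem}
\begin{proof}
The algebra $A(G)$ is spanned by idempotents. Applying $(**)$ to their kernels and images, we see that $A(G)$ preserves $\fs$. By Proposition~\ref{Extension}, $\rho(\fs)$ is therefore a $C$-submodule of $\End_\RR(\fm)$. Being finitely generated, it is definable. Hence the Zariski closed group
\[
M=\{g\in\Gamma\mid\rho(g)\rho(X)\rho(g)^{-1}\in\rho(\fs)\text{ for all }X\in\fs\}
\]
is definable; here we let $X$ run through a basis and use Lemma~\ref{Coding}. Since $M$ contains all $S_j$, we have $L_O\subseteq M^O$ for every orbit $O$.

Let $T:\fs_O\to\fg$ correspond to an element of $\Lie(L_O)$, as in Proposition~\ref{Tangent}. Then the $\rho(TX_j)$ normalize $\rho(\fs)$, and by equivariance so does $\rho(T\fs_O)$. Using $(**)$ we get
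\[
T\fs_O=[\fs,T\fs_O]\subseteq\fs+\ker\rho=\fs\oplus(\fr\cap\ker\rho).
\]
Let $\pi:\fg\to\fs_O$ be the projection along $\fr$ and the remaining simple ideals of $\fs$. If $T_1:\fs_O\to\ker\rho$ is any $Q$-equivariant linear map, then $T_1\pi$ commutes with $Q$ and with $\ad(\fm)$, so $T_1\pi\in A(G)$. Take for $T_1$ the $\fr$-component of $T$. Then $(T_1\pi)^2=0$, whence $T_1=0$. Thus $T\fs_j\subseteq\fs_j$ for all $j\in O$. If $\rho(\fs_j)=0$, then $\rho(\fs_O)=0$, and we may also take $T_1=T$. In this case $T|_{\fs_j}$ has a real eigenvalue, and so it is a real scalar.

The group $L_O$ has finitely many components, so $L_O^\circ$ is generated by the $n$th powers in $L_O$ for some $n$, and is definable. By the last paragraph, its $j$th projection $U_j$ satisfies $\exp(\RR X_j)\subseteq U_j\subseteq S_j$, with $U_j=\exp(\RR X_j)$ if $\rho(\fs_j)=0$. Finitely many conjugates of the definable group $U_j$ generate $S_j$.
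\end{proof}

\begin{Thm}\label{Neighborhoods}
If $G$ is admissible and $A(G)$ is split, then every identity neighborhood in $\Gamma$ contains a definable identity neighborhood.
\end{Thm}
\begin{proof}
Call $X\in\Lie(\Gamma)$ \emph{tame} if every identity neighborhood has a definable subset which contains a smooth arc passing through $1$ with velocity $X$. Arcs can be multiplied, reparametrized and conjugated, so the tame vectors form an ideal. By the Inverse Function Theorem it suffices to show that this ideal is $\Lie(\Gamma)$. It contains $\ad(\fm)$, by Corollary~\ref{OpenSets} and Lemma~\ref{Coding}.

Let $L$ be $H$, or one of the $S_j$ with $\rho(\fs_j)\neq0$. Then $L$ is definable and semialgebraic, and $\rho$ is injective on $\Lie(L)$. By \ref{Semialgebraic}, the map $L\to\rho(L)$ is a covering of a closed subgroup of $\GL(\fm)$, of some finite degree $n$. For open identity neighborhoods $V\subseteq\GL(\fm)$, the sets $\{g^n\mid g\in L,\ \rho(g)\in V\}$ form a neighborhood basis of $1$ in $L$. They are definable by Corollary~\ref{OpenSets}. So $\Lie(L)$ consists of tame vectors.

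It remains to find a nonzero tame vector in $\fs_j$ when $\rho(\fs_j)=0$. If $S_j$ is compact, we use van der Waerden's sets of commutators $[\exp(tX_j),S_j]$. They are definable and shrink to $1$ as $t\to0$. For all small $t\neq0$ they contain arcs with any prescribed velocity in $(e^{t\ad X_j}-1)\fs_j=[X_j,\fs_j]$.

If $S_j$ is not compact, put $u_t=\exp(tX_j)\in\Gamma$. The unipotent group $U=\{u_t\mid t\in\RR\}$ is definable by Lemma~\ref{Levi}. We have $gu_1g^{-1}=u_t$ if and only if $gX_j=tX_j$, and all $t>0$ occur here. Hence
\[
U^+=\{g^2u_1g^{-2}\mid g\in\Gamma,\ gu_1g^{-1}\in U\}=\{u_t\mid t>0\}
\]
is definable. So are the arcs $u_{-\varepsilon}U^+\cap u_\varepsilon(U^+)^{-1}$, and $X_j$ is tame.
\end{proof}

\section{Rigidity of admissible Lie groups}\label{RigiditySection}

We use two general results. Pettis' Theorem \cite{Pettis} says that $DD^{-1}$ is an identity neighborhood whenever $D$ is an almost open, nonmeager subset of a topological group. By \cite[Theorem~2.9]{BHK}, an abstract epimorphism between two groups in an almost Polish class is continuous and open, provided that arbitrarily small identity neighborhoods have almost open preimages.

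\begin{Thm}\label{Rigid}
Let $G$ be an admissible Lie group such that $A(G)$ is split, and let $\cK$ be an almost Polish class with $G\in\cK$. Then $G$ is rigid within $\cK$.
\end{Thm}
\begin{proof}
Let $\phi:K\to G$ be an abstract epimorphism, with $K\in\cK$ and with $\cK$-analytic kernel $N$.

\emph{Case} (I). We use van der Waerden's construction in the form of \cite[Theorem~3.10]{BHK}. It provides $1$-parameter groups $c_1,\dots,c_n$ in $G$ such that
\[
M_t(U)=[c_1(t_1),U]\cdots[c_n(t_n),U]
\]
is an identity neighborhood whenever $U$ is one and $0<t_i\leq1$. For compact $U$, these sets become arbitrarily small.

By Theorem~\ref{Neighborhoods}, $\Gamma$ has a relatively compact definable identity neighborhood. Its preimage $D\subseteq G^\circ$ is definable, and $D\subseteq U\Cen(G^\circ)$ for some compact identity neighborhood $U\subseteq G^\circ$. Central factors do not affect commutators, so $M_t(D)\subseteq M_t(U)$. Hence the definable sets $M_t(D)$ form a neighborhood basis of $1$ in $G$. By Lemma~\ref{Preimage}, $\phi$ is continuous and open.

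\emph{Case} (II). The kernel $Z$ of $\Ad$ is discrete and centralizes $G^\circ$. It contains the finitely generated abelian group $\Cen(G^\circ)$ with finite index. The identity component of $G/Z$ is $\Gamma$. Let $\psi:K\to G/Z$ be induced by $\phi$.

If $D\subseteq\Gamma$ is a definable identity neighborhood, then its preimage in $G$ is definable, since $Z$ is countable. So $\psi^{-1}(D)$ is almost open. It is not meager, because countably many translates of it cover $K$. By Pettis' Theorem and Theorem~\ref{Neighborhoods}, $\psi$ is continuous.

Let $F\subseteq K$ be a closed identity neighborhood. The set $\phi(F)Z\subseteq G$ is $\cK$-analytic, being a projection of the closed set $\{(k,g)\in F\times G\mid\psi(k)=gZ\}$. Since $K$ is Lindel\"of, countably many of its translates cover $G$. By Pettis' Theorem, $\phi(FF^{-1})Z$ is an identity neighborhood. Thus $\psi$ is open.

The closed subgroup $\ker\psi$ belongs to $\cK$, and $N$ is $\cK$-analytic and of countable index in it. Once more by Pettis' Theorem, $N$ is open in $\ker\psi$, and hence closed in $K$. So $K/N\to G/Z$ is a local isomorphism, and $K/N$ is a Lie group with Lie algebra $\fg$. Let $\bar\phi:K/N\to G$ be the induced map. For $X\in\fg$,
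\[
t\longmapsto\bar\phi(\exp_{K/N}(tX))\exp_G(-tX)
\]
is a homomorphism $\RR\to Z$. It is trivial, because $Z$ has no nontrivial divisible subgroup. Hence $\bar\phi\circ\exp_{K/N}=\exp_G$, and $\phi$ is continuous and open.
\end{proof}

The next result contains Theorem~A and part (a) of Theorem~B.

\begin{Thm}\label{Main}
For an admissible Lie group $G$, conditions {\rm(1)--(5)} of Theorem~A are equivalent.
\end{Thm}
\begin{proof}
Condition (1), applied to the identity map from $G$ with a second topology to $G$, gives (2) and (3). Each of these implies (4), since the Lie topology can be transported along any automorphism. If the commutative algebra $A(G)$ is not split, then it has a nonzero nilpotent element or a direct factor $\CC$. So (4) implies (5), by Propositions~\ref{Nilpotent} and~\ref{Complex}. Finally, (5) implies (1) by Theorem~\ref{Rigid}.
\end{proof}

\begin{Cor}\label{Connected}
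Let $G$ be a connected Lie group such that $\ad(\fg)$ is algebraic. Then each of the conditions {\rm(1)--(4)} holds if and only if $A(G)$ is split and $\fg$ is perfect or centerless.
\end{Cor}
\begin{proof}
If $\fg$ is perfect or centerless, then $G$ is admissible. Otherwise (4) fails by Lemma~\ref{Central}, and with it (1), (2) and (3).
\end{proof}

\subsection{Applications}\label{Applications}
We conclude with three families in which $A(G)$ is easily computed. Rigidity is meant in the sense of condition (1).

\smallskip
(a) Let $\fg$ be semisimple. Its centroid has a factor $\RR$ for each absolutely simple ideal and a factor $\CC$ for each complex simple ideal, and $A(G)$ is the algebra of $G$-fixed points in it. So $G$ is rigid if and only if every complex simple ideal is mapped to itself antilinearly by some element of $G$. The center and the number of components play no role.

\smallskip
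(b) Let $\fg$ be perfect. Then $\fs$ generates $\fg$ as an ideal, so $A(G)$ embeds in $\Hom_\fs(\fs,\fg)$. Hence $G$ is rigid whenever $\fs$ is absolutely simple and its adjoint module does not occur in the radical. This covers all Lie groups locally isomorphic to a Jacobi group $\mathrm{Heis}_{2n+1}\rtimes\mathrm{Sp}_{2n}\RR$. Suppose in particular that $S$ is a connected Lie group with absolutely simple Lie algebra, and that $V$ is a finite dimensional real $S$-module with $V^S=0$. Then $V\rtimes S$ is rigid if and only if $V$ has no adjoint summand, since such a summand gives a nilpotent element $\fg\to\fs\to V$ of $A(V\rtimes S)$.

\smallskip
(c) Let $G$ be a parabolic subgroup of an absolutely simple real algebraic group. Then $G$ satisfies (II). An element $a$ of the centroid of $\fg\otimes\CC$ preserves a Cartan subalgebra and acts on each root space by a scalar $c_\alpha$, with $\alpha\circ a=c_\alpha\alpha$. As the root system is irreducible, $a$ is a scalar. Hence $A(G)=\RR$, and $G$ is rigid.

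\end{document}
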